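\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\DW}{\mathrm{DW}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\osc}{\operatorname{osc}}
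\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The measure of the Denjoy--Wolff set and a boundary dichotomy for non-autonomous holomorphic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the interior orbits of a sequence of holomorphic maps between simply connected domains converge to the boundary. The Denjoy--Wolff set is the set of boundary points whose orbits follow them. Benini, Evdoridou, Fagella, Rippon and Stallard proved that it has full harmonic measure if the convergence is fast enough. We give an exact formula for its harmonic measure, with no assumption on the speed of convergence, the geometry of the domains or the boundary behaviour of the maps.

For forward compositions of self-maps of the unit disc we deduce a series condition that is necessary and sufficient for full measure. We also show that almost every boundary orbit either follows the interior orbits or is dense in the circle, which answers a later question of the same authors. In particular, the iterates of any non-inner self-map with a boundary Denjoy--Wolff point converge to that point almost everywhere on the circle.

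The main tool is a non-tangential maximal inequality that holds at all times simultaneously.
\end{abstract}

\section{Introduction}\label{intro}

Let $F_n:U\to U_n$, $n\in\N$, be holomorphic maps between simply connected proper subdomains of $\C$. Fix $z_0\in U$, put $z_n=F_n(z_0)$, and suppose that
\begin{equation}\label{eq:dn}
d_n:=\dist(z_n,\partial U_n)\to0\quad\text{as }n\to\infty.
\end{equation}
Then every interior orbit is asymptotic to $(z_n)$, by \cite[Theorem~A]{BEFRS1}. This paper determines how many boundary orbits have the same property. The most important case is that of a \emph{forward composition} $F_n=f_n\circ\cdots\circ f_1$, where $f_n:U_{n-1}\to U_n$ and $U_0=U$. It includes the iterates of an entire function on a simply connected wandering domain.

Let $\lambda$ be normalised Lebesgue measure on $\T$, and let $\phi:\D\to U$ be a Riemann map with $\phi(0)=z_0$. The value of a holomorphic function at a point of $\T$ always means its radial limit. For $F_n\circ\phi$ this limit exists almost everywhere, and we define the \emph{Denjoy--Wolff set} to be
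\[
\DW=\{\zeta\in\T:(F_n\circ\phi)(\zeta)-z_n\to0\text{ as }n\to\infty\}.
\]
This set was introduced by Benini, Evdoridou, Fagella, Rippon and Stallard \cite{BEFRS1} as a subset of $\partial U$, under the assumption that the maps have `full radial extensions' to $\partial U$. When they do, $\lambda(\DW)$ is the harmonic measure of that subset at $z_0$. For self-maps of $\D$ we take $z_0=0$ and $\phi=\mathrm{id}$, and we write $a_n=F_n(0)$.

The model for the subject is a theorem of Aaronson \cite{Aar} and of Doering and Ma\~n\'e \cite{DM}; see \cite[Theorem~1.2]{BEFRS1}.

\begin{thm}[ADM dichotomy]\label{thm:ADM}
Let $f$ be an inner function with Denjoy--Wolff point $p\in\T$. If $\sum(1-|f^n(0)|)$ converges, then almost every boundary orbit tends to $p$. If it diverges, then almost every boundary orbit is dense in $\T$.
\end{thm}

Each half has a non-autonomous version. Parts (a) and (b) below are Theorems~B and~C of \cite{BEFRS1}, and part (c) is Theorem~F of the sequel \cite{BEFRS2}.

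\begin{thm}[Benini, Evdoridou, Fagella, Rippon, Stallard]\label{thm:known}
Assume \eqref{eq:dn}.
\begin{itemize}
\item[\rm(a)] If the $F_n$ are self-maps of $\D$ and $\sum(1-|a_n|)<\infty$, then $\lambda(\DW)=1$.
\item[\rm(b)] If the $F_n$ have full radial extensions and $\sum d_n^{1/2}<\infty$, then $\lambda(\DW)=1$.
\item[\rm(c)] Let $(F_n)$ be a forward composition of inner functions, and let $1-\mu_n$ be the hyperbolic distortion of $f_n$ at $a_{n-1}$. If $\sum\mu_n(1-|a_n|)=\infty$, then $\lambda(\DW)=0$ and almost every boundary orbit is dense in $\T$.
\end{itemize}
\end{thm}

These conditions leave a gap. When $\sum(1-|a_n|)=\infty$ but $\sum\mu_n(1-|a_n|)<\infty$, either conclusion can occur \cite{BEFRS2}, even if $(F_n)$ is \emph{contracting}, meaning that hyperbolic distances between interior orbits tend to~$0$. For contracting forward compositions of inner functions, $\lambda(\DW)$ is $0$ or $1$ by \cite[Theorem~F]{BEFRS1}. In general it can lie strictly between these values \cite[Section~7]{BEFRS1}, and this happens even for wandering domains \cite[Example~8.4]{EMR}. Further mixing and shrinking target results can be found in \cite{Bennett,EFRS}.

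Two problems therefore remain: to find the measure of the Denjoy--Wolff set, and to describe the orbits outside it. Concerning the second, it is asked at the end of \cite[Section~1]{BEFRS2} whether, for a contracting forward composition of inner functions with $a_n\to1$, either almost all boundary orbits tend to $1$ or almost all are dense. Our first theorem shows that this is so. In pointwise form, the dichotomy needs neither contraction nor inner functions.

\begin{thmA}[Pointwise dichotomy]
Let $F_n=f_n\circ\cdots\circ f_1$, where the $f_n$ are holomorphic self-maps of $\D$, and suppose that $|a_n|\to1$. Then, for almost every $\zeta\in\T\setminus\DW$, the orbit $(F_n(\zeta))$ lies in $\T$ and is dense there.

More precisely, if $J_n\subset\T$ are Borel sets with $\liminf\lambda(J_n)>0$, then almost every $\zeta\in\T\setminus\DW$ satisfies $F_n(\zeta)\in J_n$ for infinitely many $n$.
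\end{thmA}

This has a consequence in which the speed of the interior orbits plays no part.

\begin{cor}\label{cor:noninner}
In the setting of Theorem~A, suppose that $\liminf\lambda(\{\zeta:|f_n(\zeta)|<1\})>0$. Then $\lambda(\DW)=1$. In particular, if $f:\D\to\D$ is holomorphic, is not inner, and has Denjoy--Wolff point $p\in\T$, then $f^n(\zeta)\to p$ for almost every $\zeta\in\T$.
\end{cor}

Bourdon, Matache and Shapiro \cite{BMS} proved the last statement when $\sum(1-|f^n(0)|)<\infty$, which covers hyperbolic maps and parabolic maps of positive hyperbolic step; see also \cite{PC}, and \cite[Section~5]{BK} for a recent account. As far as we know, the divergent case is new.

We turn to the measure of the Denjoy--Wolff set, beginning with the disc. The information that is missing from Theorem~\ref{thm:known} is carried by the orbits that start from $0$ at later times. For $1\le m\le n$, put
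\[
a_{m,n}=f_n\circ\cdots\circ f_{m+1}(0),\qquad D(m,n)=1-|a_{m,n}|^2+|a_{m,n}-a_n|^2,
\]
where $a_{n,n}=0$, and define
\begin{equation}\label{eq:discK}
K(m,n)=K(n,m)=\frac{D(m,n)}{1-|a_n|^2},\qquad \theta_n=\frac{\|F_n-a_n\|_{H^2}^2}{1-|a_n|^2}.
\end{equation}
We have $0\le\theta_n\le1$, and $\theta_n=1$ when $F_n$ is inner.

\begin{thmB}
Let $(F_n)$ be as in Theorem~A.
\begin{itemize}
\item[\rm(a)] We have
\[
\lambda(\DW)=1-\lim_{N\to\infty}\ \sup_c\ \frac{\bigl(\sum_{n\ge N}c_n\sqrt{\theta_n}\bigr)^2}{\sum_{m,n\ge N}c_mc_nK(m,n)},
\]
where $c=(c_n)_{n\ge N}$ runs over the non-zero, finitely supported, non-negative sequences.
\item[\rm(b)] The Denjoy--Wolff set has full measure if and only if there are a set $Q\subset\N$ and a constant $C>0$ such that
\begin{equation}\label{eq:crit}
\sum_{n\in Q}(1-|a_n|)<\infty\quad\text{and}\quad\theta_m\le C\sum_{n\in Q,\,n\ge m}D(m,n)+o(1)\ \text{ as }m\to\infty.
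\end{equation}
\end{itemize}
\end{thmB}

\begin{rems*}
1.\; Since $D(m,m)\ge1$, the choice $Q=\N$ gives the condition in Theorem~\ref{thm:known}(a). Example~\ref{ex:squares} illustrates the use of a sparse set $Q$.

2.\; For inner functions, the second condition in \eqref{eq:crit} says that $\sum_{n\in Q,\,n\ge m}D(m,n)$ is bounded away from $0$. For contracting forward compositions of inner functions with $|a_n|\to1$, Theorems~A and~B and the zero--one law above thus give a complete ADM dichotomy. If such a set $Q$ exists, then $\lambda(\DW)=1$. Otherwise $\lambda(\DW)=0$ and almost every boundary orbit is dense.
\end{rems*}

The formula extends to the general setting. Suppose that
\begin{equation}\label{eq:factor}
F_n\circ\phi=\Phi_n\circ G_n,\qquad G_n=g_n\circ\cdots\circ g_1,
\end{equation}
where $\Phi_n:\D\to U_n$ and $g_n:\D\to\D$ are holomorphic and $g_n(0)=0$. Every sequence has such a factorisation, since we may take $g_n=\mathrm{id}$. For a forward composition the natural choice is to let $\Phi_n$ be a Riemann map with $\Phi_n(0)=z_n$ and $g_n=\Phi_n^{-1}\circ f_n\circ\Phi_{n-1}$, where $\Phi_0=\phi$.

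Write $G_{m,n}=g_n\circ\cdots\circ g_{m+1}$, with $G_{n,n}=\mathrm{id}$, and
\[
P(z,w)=\Re\frac{1+z\overline w}{1-z\overline w}=\frac{1-|z|^2|w|^2}{|1-z\overline w|^2},\qquad z\in\overline\D,\ w\in\D.
\]
For points $x=(m,v)$ and $y=(n,w)$ of $\N\times\D$ with $m\le n$, put
\begin{equation}\label{eq:genK}
K(x,y)=K(y,x)=P(G_{m,n}(v),w),\qquad\theta(y)=(1-|w|^2)\left\|\frac{G_n}{1-\overline wG_n}\right\|_{H^2}^2.
\end{equation}
Again $0\le\theta\le1$, and $\theta\equiv1$ if the $g_n$ are inner.

\begin{defn}
The \emph{capacity} of a non-empty set $A\subset\N\times\D$ is
\[
\Capa A=\sup_c\ \frac{\bigl(\sum_xc_x\sqrt{\theta(x)}\bigr)^2}{\sum_{x,y}c_xc_yK(x,y)},
\]
where $c$ runs over the non-zero, finitely supported, non-negative functions on $A$. The empty set has capacity $0$.
\end{defn}

\begin{thmC}
Let $F_n:U\to U_n$ be any holomorphic maps between simply connected proper subdomains of $\C$ that satisfy \eqref{eq:dn}. Then, for every factorisation \eqref{eq:factor},
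\[
\lambda(\DW)=1-\lim_{r\to0}\ \lim_{N\to\infty}\Capa\{(n,w):n\ge N,\ |\Phi_n(w)-z_n|>r\}.
\]
\end{thmC}

For the natural factorisation of a forward composition, the capacity depends only on the maps $g_n$, while the set being measured depends only on the domains $U_n$ and their Riemann maps. The hypotheses of Theorem~\ref{thm:known}(a) and~(b) arise when this capacity is estimated one value of $n$ at a time; see the end of Section~\ref{sec:capacity}.

Although Theorem~C applies to all sequences, Theorem~A does not.

\begin{thmD}
There are finite Blaschke products $F_n$, with $F_n(0)\to1$, such that the Denjoy--Wolff set is empty and yet, for almost every $\zeta\in\T$, we have $\Re F_n(\zeta)\ge0$ for all large~$n$.
\end{thmD}

In Section~\ref{sec:prelim} we attach to $(g_n)$ a Markov chain on $\T$, which continues a boundary orbit at random whenever it falls into the disc. Section~\ref{sec:max} contains the main step, a maximal inequality for this chain, and a Fatou theorem that follows from it. Theorem~A is proved in Section~\ref{sec:dich}, Theorems~B and~C in Section~\ref{sec:capacity}, and Theorem~D in Section~\ref{sec:ex}.

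Several ideas are adapted from elsewhere. The translation of the problem into one about shrinking targets comes from \cite{BEFRS1,BEFRS2}. Our maximal inequality was suggested by the comparison of non-tangential and Brownian maximal functions due to Burkholder, Gundy and Silverstein \cite{BGS}. Martingale methods have been applied to inner functions before, for example in \cite{CFLQ}. Benjamini, Pemantle and Peres \cite{BPP} showed that a capacity gives the hitting probabilities of a countable Markov chain up to a factor of $2$, and Beresnevich and Velani \cite{BV} proved a converse to the second Borel--Cantelli lemma for balls. Theorem~\ref{thm:hit} is a result of the same kind.

\section{Preliminary results}\label{sec:prelim}

We identify $u\in L^1(\lambda)$ with its Poisson integral $u(w)=\int u(\zeta)P(\zeta,w)\,d\lambda(\zeta)$. The harmonic measure in $\D$ of a Borel set $E\subset\T$ is denoted by $\omega(w,E)$. For $w\in\T$, we let $\omega(w,\cdot)$ be the unit mass at $w$.

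\subsection{Boundary values}

We use the following theorem of Ryff \cite{Ryff} without further comment. If $\Phi\in H^p$, where $0<p\le\infty$, and $g:\D\to\D$ is holomorphic, then $(\Phi\circ g)(\zeta)=\Phi(g(\zeta))$ for almost every $\zeta\in\T$. We also need two classical estimates.

\begin{lem}\label{lem:koebe}
Let $\Psi$ be a holomorphic map from $\D$ into a simply connected domain $\Omega\subset\C\setminus\{0\}$. Then $\Psi\in H^{1/4}$ and, for $w\in\D$,
\[
|\Psi(w)-\Psi(0)|\le\frac{4|\Psi(0)|}{(1-|w|)^2},\qquad\int|\Psi(\zeta)|^{1/4}P(\zeta,w)\,d\lambda(\zeta)\le C_0|\Psi(w)|^{1/4},
\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
The function $\Psi$ is subordinate to a Riemann map $\psi$ onto $\Omega$ with $\psi(0)=\Psi(0)$, and $|\psi'(0)|\le4|\Psi(0)|$ by Koebe's theorem. The growth theorem and Schwarz's lemma give the first estimate. Normalised univalent functions form a bounded subset of $H^{1/4}$, by Prawitz's inequality, so Littlewood's subordination theorem gives $\Psi\in H^{1/4}$ and the second estimate for $w=0$. For general $w$, precompose with a M\"obius map. All the results quoted are in \cite{Duren}.
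\end{proof}

\subsection{A Markov chain on the circle}

Let $g_n$, $n\in\N$, be any holomorphic self-maps of $\D$ that fix $0$. We put $g_n(\zeta)=0$ at points $\zeta\in\T$ where there is no radial limit. Let $\xi=(\xi_n)_{n\ge0}$ be the Markov chain on $\T$ in which $\xi_0$ has law $\lambda$ and, given $\xi_0,\dots,\xi_{n-1}$, the point $\xi_n$ has law $\omega(g_n(\xi_{n-1}),\cdot)$. If the $g_n$ are inner, then $\xi$ is simply the orbit of $\xi_0$. We work on the space of paths, with probability $\PP$ and expectation $\EE$, and put
\[
\cF_n=\sigma(\xi_0,\dots,\xi_n),\qquad\cT_n=\sigma(\xi_n,\xi_{n+1},\dots),\qquad\cT=\bigcap_n\cT_n.
\]

If $\xi_{n-1}$ has law $\lambda$, then $\EE\,\xi_n^j=\int g_n^j\,d\lambda=0$ for $j\ge1$. Hence every $\xi_n$ has law $\lambda$. For $\Phi\in H^\infty$ we have $\EE[\Phi(\xi_n)\mid\cF_{n-1}]=(\Phi\circ g_n)(\xi_{n-1})$, so by induction
\begin{equation}\label{eq:forward}
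\EE[\Phi(\xi_n)\mid\cF_m]=(\Phi\circ G_{m,n})(\xi_m),\quad\text{for }m\le n.
\end{equation}
In particular, $\EE[|\xi_n-G_n(\xi_0)|^2\mid\xi_0]=1-|G_n(\xi_0)|^2$. Therefore, almost surely,
\begin{equation}\label{eq:Lambda}
\xi_n=G_n(\xi_0)\text{ for all }n\quad\text{on the event}\quad\Lambda:=\{|G_n(\xi_0)|=1\text{ for all }n\}.
\end{equation}
By Schwarz's lemma, $|G_n(\xi_0)|$ is almost surely non-increasing, so off $\Lambda$ its limit is less than~$1$.

For $x=(n,w)\in\N\times\D$ and $h\in L^2(\PP)$, define
\[
X_x=P(\xi_n,w),\qquad\widehat h(x)=\EE[hX_x].
\]
Then $X_x>0$ and $\EE X_x=1$. If $x=(m,v)$ and $y=(n,w)$ with $m\le n$, then \eqref{eq:forward} gives
\begin{equation}\label{eq:gram}
\EE[X_xX_y]=\int P(\zeta,v)P(G_{m,n}(\zeta),w)\,d\lambda(\zeta)=P(G_{m,n}(v),w)=K(x,y).
\end{equation}

\begin{lem}\label{lem:poly}
\begin{itemize}
\item[\rm(a)] Let $h$ be a trigonometric polynomial in $\xi_0,\dots,\xi_m$. Then, for $n\ge m$, $\EE[h\mid\cT_n]$ is a trigonometric polynomial in $\xi_n$ whose degree is bounded independently of $n$.
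\item[\rm(b)] The law of $(\xi_0,\dots,\xi_m)$ depends weakly continuously on $g_1,\dots,g_m$, with respect to locally uniform convergence in $\D$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k\ge0$. For $j<0$ we have $\EE[\xi_{n-1}^k\xi_n^{-j}]=\int\zeta^kg_n^{-j}\,d\lambda=0$. For $j\ge0$ this expectation is $\int\zeta^k\,\overline{g_n}^{\,j}\,d\lambda$, the conjugate of the $k$th Taylor coefficient $\gamma_{j,k}$ of $g_n^j$, and this vanishes if $j>k$. By the Markov property,
\[
\EE[\xi_{n-1}^k\mid\cT_n]=\EE[\xi_{n-1}^k\mid\xi_n]=\sum_{j=0}^k\overline{\gamma_{j,k}}\,\xi_n^j.
\]
Negative powers are dealt with by conjugation. Now condition a monomial $\xi_0^{k_0}\cdots\xi_m^{k_m}$ on $\cT_1,\dots,\cT_n$ in turn. The result is a trigonometric polynomial in $\xi_n$ of degree at most $\sum|k_i|$, which proves (a). Its coefficients are continuous functions of finitely many Taylor coefficients of $g_1,\dots,g_n$. Taking $n=m$ and integrating, we obtain (b).
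\end{proof}

\section{A maximal inequality and a Fatou theorem}\label{sec:max}

For $L>1$, $w\in\D$ and $u\in L^1(\lambda)$, put
\[
I_L(w)=\{\zeta\in\T:|\zeta-w|<L(1-|w|)\},\qquad\mathcal M_Lu(\zeta)=\sup\{|u(w)|:\zeta\in I_L(w)\}.
\]
Thus $\mathcal M_L$ is the non-tangential maximal operator. The point of the next result is that its right-hand side contains a supremum over $n$, rather than a sum.

\begin{thm}[Maximal inequality]\label{thm:max}
For any $u_n\in L^1(\lambda)$, $n\in\N$, and any $t>0$,
\[
\PP\Bigl(\sup_n\mathcal M_Lu_n(\xi_n)>t\Bigr)\le\frac{9L^2}{t}\,\EE\sup_n|u_n(\xi_n)|.
\]
\end{thm}

\begin{proof}
We may assume that $t=1$ and $u_n\ge0$. In the definition of $\mathcal M_L$ we can restrict $w$ to a countable dense set. So it is enough to take finitely many points $(n_j,w_j)$ with $u_{n_j}(w_j)>1$ and to prove that
\begin{equation}\label{eq:finite}
\PP\bigl(\xi_{n_j}\in I_L(w_j)\text{ for some }j\bigr)\le9L^2\,\EE\max_ju_{n_j}(\xi_{n_j}).
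\end{equation}

We make two reductions. First, each $\xi_n$ has law $\lambda$, so by approximation in $L^1(\lambda)$ we may assume that the $u_n$ are continuous on $\overline\D$. Second, Carath\'eodory's theorem \cite[Chapter~I, Theorem~2.1]{Garnett}, applied to $g_n(z)/z$, shows that $g_n$ is a locally uniform limit of finite Blaschke products that fix $0$. The event in \eqref{eq:finite} is open, so by Lemma~\ref{lem:poly}(b) the left-hand side is lower semicontinuous in the maps, while the right-hand side is continuous. Hence we may assume that the $g_n$ are finite Blaschke products. Then $\xi_n=G_n(\xi_0)$.

Label the points so that $n_1\ge n_2\ge\cdots$, and define
\[
E_j=I_L(w_j)\setminus\bigcup_{i<j}G_{n_j,n_i}^{-1}(I_L(w_i)),\qquad A_j=G_{n_j}^{-1}(E_j).
\]
These sets are finite unions of arcs and points. Since $G_{n_i}=G_{n_j,n_i}\circ G_{n_j}$ for $i<j$, the sets $A_j$ form a partition of $A:=\bigcup_jG_{n_j}^{-1}(I_L(w_j))$. The left-hand side of \eqref{eq:finite} is therefore $\lambda(A)=\sum_j\lambda(E_j)$.

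Let $V$ be the Poisson integral of the continuous function $\max_ju_{n_j}\circ G_{n_j}$ on $\T$. Then $V\ge u_{n_j}\circ G_{n_j}$ in $\D$ for every $j$, and we must show that $\lambda(A)\le9L^2V(0)$. We may assume that $V(0)<1/3$. Let $W$ be the component of $\{z\in\D:V(z)<1/3\}$ that contains $0$, and let $\nu$ be the harmonic measure of $W$ at $0$. Recall that $v(0)=\int v\,d\nu$ whenever $v$ is bounded and harmonic in $W$ and extends continuously to all but finitely many points of $\partial W$. Applying this to $V$ and to $\omega(\cdot,A)$ gives
\begin{equation}\label{eq:nu}
\nu(\partial W\cap\D)\le3V(0)\quad\text{and}\quad\lambda(A)\le\nu(A)+\nu(\partial W\cap\D).
\end{equation}

We now show that $\nu(A_j)$ is smaller than $\lambda(E_j)$ by a definite factor. Let
\[
\Delta_j=\Bigl\{z\in\D:\Bigl|\frac{z-w_j}{1-\overline{w_j}z}\Bigr|\le\frac12\Bigr\}.
\]
By Harnack's inequality, every non-negative harmonic function $u$ in $\D$ satisfies $u\ge u(w_j)/3$ on $\Delta_j$. In particular $u_{n_j}>1/3$ on $\Delta_j$, so $G_{n_j}(W)$ does not meet $\Delta_j$. Also, the bounded harmonic function
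\[
v_j(z)=\omega(z,E_j)-\frac13\,\omega(w_j,E_j)\log\Bigl|\frac{1-\overline{w_j}z}{z-w_j}\Bigr|,\qquad z\in\D\setminus\Delta_j,
\]
is non-negative, by the minimum principle and the fact that $\log2<1$. Hence $v_j\circ G_{n_j}$ is bounded, harmonic and non-negative in $W$. Apart from finitely many points, it extends continuously to $\partial W$ and equals $1$ on $A_j\cap\partial W$. It follows that $\nu(A_j)\le v_j(0)$.

On $I_L(w_j)$ we have $P(\zeta,w_j)\ge L^{-2}(1-|w_j|)^{-1}$, and $\log(1/|w_j|)\ge1-|w_j|$. Therefore
\[
\nu(A_j)\le\lambda(E_j)-\frac13\,\omega(w_j,E_j)\log\frac1{|w_j|}\le\Bigl(1-\frac1{3L^2}\Bigr)\lambda(E_j).
\]
Summing over $j$ and using \eqref{eq:nu}, we obtain $\lambda(A)\le(1-1/(3L^2))\lambda(A)+3V(0)$, which is the required inequality.
\end{proof}

The following variant is needed only for Theorem~B(b).

\begin{lem}\label{lem:potential}
Let $x_n=(n,w_n)\in\N\times\D$ and $c_n\ge0$, for $n\in\N$, and put $\sigma_m=\sum_{n\ge m}c_nK(x_m,x_n)$. Then, for $t>0$,
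\[
\PP\bigl(\xi_m\in I_L(w_m)\text{ for some $m$ with }\sigma_m>t\bigr)\le\frac{9L^2}t\sum_nc_n.
\]
\end{lem}

\begin{proof}
By monotone convergence, we may assume that only finitely many $c_n$ are non-zero. The finitely many inequalities $\sigma_m>t$ persist under small perturbations of the maps. So, as in the previous proof, we may assume that the $g_n$ are finite Blaschke products. Put $u_m(z)=\sum_{n\ge m}c_nP(G_{m,n}(z),w_n)$. Then $u_m(w_m)=\sigma_m$ and $0\le u_m(\xi_m)\le\sum_nc_nX_{x_n}$, and Theorem~\ref{thm:max} gives the result.
\end{proof}

\begin{defn}
A sequence $(n_k,w_k)$ in $\N\times\D$ \emph{approaches} the path $\xi$ if $n_k\to\infty$, $|w_k|\to1$, and there exists $L>1$ such that $\xi_{n_k}\in I_L(w_k)$ for all $k$.
\end{defn}

\begin{thm}[Fatou theorem]\label{thm:fatou}
Let $h\in L^2(\PP)$. Then, almost surely, $\widehat h(x_k)\to\EE[h\mid\cT]$ for every sequence $(x_k)$ that approaches $\xi$.
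\end{thm}

\begin{proof}
It is enough to show, for each integer $L\ge2$, that
\[
\osc h:=\lim_{N\to\infty}\sup\bigl\{|\widehat h(n,w)-\EE[h\mid\cT]|:n\ge N,\ |w|>1-1/N,\ \xi_n\in I_L(w)\bigr\}
\]
vanishes almost surely. Define $u_n\in L^2(\lambda)$ by $u_n(\xi_n)=\EE[h\mid\xi_n]$, so that $\widehat h(n,w)=u_n(w)$. The Markov property gives $u_n(\xi_n)=\EE[\,\EE[h\mid\cT_n]\mid\cF_n]$. Hence $|u_n(\xi_n)|\le\EE[h^*\mid\cF_n]$, where $h^*=\sup_n|\EE[h\mid\cT_n]|$. As in Rota's theorem \cite{Rota}, two applications of Doob's inequality show that $\|\sup_n|u_n(\xi_n)|\|_2\le4\|h\|_2$. By Theorem~\ref{thm:max},
\begin{equation}\label{eq:osc}
\PP(\osc h>2t)\le(36L^2+1)\|h\|_2/t,\quad\text{for }t>0.
\end{equation}

Suppose that $h$ is a trigonometric polynomial in $\xi_0,\dots,\xi_m$. By Lemma~\ref{lem:poly}(a), for $n\ge m$ the $u_n$ are trigonometric polynomials of bounded degree, and they are bounded by $\|h\|_\infty$. So they are uniformly Lipschitz on $\overline\D$. Moreover, $u_n(\xi_n)=\EE[h\mid\cT_n]\to\EE[h\mid\cT]$ almost surely, by the reverse martingale theorem. Hence $\osc h=0$ almost surely.

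Such polynomials are dense in $L^2(\PP)$, and subtracting one from a general $h$ does not change $\osc h$. The theorem now follows from \eqref{eq:osc}.
\end{proof}

\section{Shrinking targets and proof of Theorem A}\label{sec:dich}

For $S\subset\N\times\D$, write $S_N=\{(n,w)\in S:n\ge N\}$. We call $S$ a \emph{target} if, for every $s<1$, there exists $N$ such that $|w|>s$ for all $(n,w)\in S_N$. In that case
\[
\Hit(S):=\bigcup_{L\ge2}\ \bigcap_{N\ge1}\ \bigcup_{(n,w)\in S_N}\{\xi_n\in I_L(w)\}
\]
is the event that some sequence in $S$ approaches $\xi$. The innermost union is open and depends only on $(\xi_n)_{n\ge N}$, so $\Hit(S)\in\cT$.

Our next result is an analogue of Cassels' lemma \cite{Cassels}, according to which the measure of a limsup set of shrinking intervals is unchanged when the intervals are scaled by a fixed factor.

\begin{lem}\label{lem:cassels}
Let $S$ be a target, let $c>0$, and let $E_n\subset\T$ be Borel sets such that $\omega(w,E_n)\ge c$ whenever $(n,w)\in S$ and $n$ is large enough. Then, almost surely on $\Hit(S)$, we have $\xi_n\in E_n$ infinitely often.
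\end{lem}

\begin{proof}
Let $B_N=\{\xi_n\in E_n\text{ for some }n\ge N\}$. For large $N$ and $(n,w)\in S_N$ we have $\widehat{1_{B_N}}(n,w)\ge\omega(w,E_n)\ge c$. By Theorem~\ref{thm:fatou}, $\PP(B_N\mid\cT)\ge c$ almost surely on $\Hit(S)$. The events $B_N$ decrease to an event $B\in\cT$, so $1_B\ge c$ almost surely on $\Hit(S)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
With $a_0=0$, put
\begin{equation}\label{eq:normalise}
M_n(z)=\frac{z+a_n}{1+\overline{a_n}z},\qquad g_n=M_n^{-1}\circ f_n\circ M_{n-1},\qquad x_n=(n,-a_n).
\end{equation}
Then $g_n(0)=0$, $F_n=M_n\circ G_n$, and $S=\{x_n:n\in\N\}$ is a target. We have
\begin{equation}\label{eq:mob}
M_n(z)-a_n=\frac{(1-|a_n|^2)z}{1+\overline{a_n}z},\quad\text{so}\quad|M_n(\zeta)-a_n|=\frac{1-|a_n|^2}{|\zeta+a_n|}\ \text{ for }\zeta\in\T.
\end{equation}
The first identity shows that $\xi_0\in\DW$ almost surely off $\Lambda$. The second shows that $\Hit(S)$ is the event that $M_n(\xi_n)-a_n\not\to0$. By \eqref{eq:Lambda}, we conclude that
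\begin{equation}\label{eq:DWdisc}
\{\xi_0\notin\DW\}=\Lambda\cap\Hit(S)\quad\text{almost surely},
\end{equation}
and that $F_n(\xi_0)=M_n(\xi_n)\in\T$ on this event.

The sets $E_n=M_n^{-1}(J_n)$ satisfy $\omega(-a_n,E_n)=\lambda(J_n)$. So Lemma~\ref{lem:cassels} shows that, almost surely on the event \eqref{eq:DWdisc}, we have $F_n(\xi_0)\in J_n$ infinitely often. To obtain density, take $J_n=J$ and let $J$ run through a countable base of arcs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noninner}]
Apply Theorem~A with $J_n=\{\zeta:|f_{n+1}(\zeta)|<1\}$. For almost every $\zeta\notin\DW$, the whole orbit lies in $\T$ and yet $|F_{n+1}(\zeta)|=|f_{n+1}(F_n(\zeta))|<1$ for some $n$. Hence $\lambda(\DW)=1$.
\end{proof}

\section{Capacity and proofs of Theorems B and C}\label{sec:capacity}

\subsection{The probability of hitting a target}

In this subsection the $g_n$ are again arbitrary self-maps of $\D$ that fix $0$. We first identify the limiting values of the weight $\theta$ in \eqref{eq:genK}. Put $\rho=\PP(\Lambda\mid\cT)$.

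\begin{lem}\label{lem:theta}
Almost surely, $\theta(x_k)\to\rho$ for every sequence $(x_k)$ that approaches $\xi$.
\end{lem}

\begin{proof}
For $x=(n,w)$, we have $\theta(x)=\EE Y_x$, where
\[
Y_x=\frac{(1-|w|^2)|G_n(\xi_0)|^2}{|1-\overline wG_n(\xi_0)|^2}\le P(G_n(\xi_0),w)=\EE[X_x\mid\xi_0],
\]
with equality on $\Lambda$. The events $\Lambda_m=\{|G_m(\xi_0)|>1-1/m\}$ decrease almost surely to $\Lambda$. If $n\ge m$, then off $\Lambda_m$ we have $|G_n(\xi_0)|\le1-1/m$, and so $Y_x\le m^2(1-|w|^2)$. Since $\Lambda$ and $\Lambda_m$ are determined by $\xi_0$, it follows that
\[
\widehat{1_\Lambda}(x)\le\theta(x)\le\widehat{1_{\Lambda_m}}(x)+m^2(1-|w|^2),\quad\text{for }n\ge m.
\]
Now apply Theorem~\ref{thm:fatou} and let $m\to\infty$.
\end{proof}

Next we give the usual dual description of a capacity. Here $h$ is real-valued.

\begin{lem}\label{lem:dual}
For $A\subset\N\times\D$, we have $\Capa A=\min\{\|h\|_2^2:h\in L^2(\PP),\ \widehat h\ge\sqrt\theta\text{ on }A\}$.
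\end{lem}

\begin{proof}
For a finitely supported $c\ge0$ on $A$, put $h_c=\sum c_xX_x$. By \eqref{eq:gram}, $\|h_c\|_2^2=\sum c_xc_yK(x,y)$. If $\widehat h\ge\sqrt\theta$ on $A$, then $\sum c_x\sqrt{\theta(x)}\le\EE[hh_c]\le\|h\|_2\|h_c\|_2$, so $\Capa A\le\|h\|_2^2$. In particular, $\Capa A\le1$.

Conversely, let $A'\subset A$ be finite. Since $\|h_c\|_2\ge\sum c_x$, the function $2\sum c_x\sqrt{\theta(x)}-\|h_c\|_2^2$ attains its maximum over all $c\ge0$ supported in $A'$. At a maximum, $\widehat{h_c}\ge\sqrt\theta$ on $A'$, with equality wherever $c_x>0$. Thus $\|h_c\|_2^2=\sum c_x\sqrt{\theta(x)}$, and hence $\|h_c\|_2^2\le\Capa A$. So the weakly compact sets
\[
\{h:\|h\|_2^2\le\Capa A,\ \widehat h(x)\ge\sqrt{\theta(x)}\},\qquad x\in A,
\]
have the finite intersection property, and therefore have a common point.
\end{proof}

\begin{thm}\label{thm:hit}
For every target $S$, we have $\displaystyle\PP(\Lambda\cap\Hit(S))=\lim_{N\to\infty}\Capa S_N$.
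\end{thm}

\begin{proof}
The limit exists by monotonicity. Since $\Hit(S)\in\cT$, the left-hand side equals $\EE[\rho\,1_{\Hit(S)}]$.

Let $h$ attain the minimum in Lemma~\ref{lem:dual} for $A=S_N$. By Theorem~\ref{thm:fatou} and Lemma~\ref{lem:theta}, $\EE[h\mid\cT]\ge\sqrt\rho$ almost surely on $\Hit(S)$. Hence
\[
\Capa S_N=\|h\|_2^2\ge\|\EE[h\mid\cT]\|_2^2\ge\EE[\rho\,1_{\Hit(S)}].
\]

For the opposite inequality, put $\kappa_L=\inf_{w\in\D}\omega(w,I_L(w))$. By the computation in \eqref{eq:mob}, the map $z\mapsto(z-w)/(1-\overline wz)$ sends $\T\setminus I_L(w)$ into a disc of radius $2/L$. Thus $\kappa_L\to1$ as $L\to\infty$. Fix a large $L$ and define
\[
h_N=\sup\bigl\{\sqrt{\theta(n,w)}:(n,w)\in S_N,\ \xi_n\in I_L(w)\bigr\},
\]
where $\sup\emptyset=0$. This is a lower semicontinuous function of $\xi$ with values in $[0,1]$, and $\widehat{h_N}\ge\kappa_L\sqrt\theta$ on $S_N$. By Lemma~\ref{lem:dual}, $\Capa S_N\le\kappa_L^{-2}\,\EE h_N^2$.

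The functions $h_N$ decrease with $N$. Their limit is $0$ off $\Hit(S)$, and by Lemma~\ref{lem:theta} it is almost surely at most $\sqrt\rho$. Therefore $\lim_N\Capa S_N\le\kappa_L^{-2}\,\EE[\rho\,1_{\Hit(S)}]$, and we let $L\to\infty$.
\end{proof}

In particular, we obtain the measure of the shrinking target sets studied in \cite{BEFRS2}.

\begin{cor}
Let $I_n\subset\T$ be arcs with midpoints $\zeta_n$ and with $0<\lambda(I_n)\to0$. Put $w_n=(1-\lambda(I_n))\zeta_n$. Then
\[
\lambda(\{\zeta:G_n(\zeta)\in I_n\text{ infinitely often}\})=\lim_{N\to\infty}\Capa\{(n,w_n):n\ge N\}.
\]
\end{cor}

\begin{proof}
Let $S=\{(n,w_n):n\in\N\}$. We have $I_n\subset I_5(w_n)$, and hence $\omega(w_n,I_n)\ge1/25$. By Lemma~\ref{lem:cassels}, $\Hit(S)$ agrees almost surely with the event that $\xi_n\in I_n$ infinitely often. Now use \eqref{eq:Lambda} and Theorem~\ref{thm:hit}.
\end{proof}

\subsection{Proof of Theorem B}

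We use the normalisation \eqref{eq:normalise} and the target $S=\{x_n:n\in\N\}$. For $m\le n$, the point $z=G_{m,n}(-a_m)$ equals $(a_{m,n}-a_n)/(1-\overline{a_n}a_{m,n})$, so
\[
K(x_m,x_n)=\Re\frac{1-\overline{a_n}z}{1+\overline{a_n}z}=\frac{1+|a_n|^2-2\Re(\overline{a_n}a_{m,n})}{1-|a_n|^2}=K(m,n).
\]
Also $\theta(x_n)=\theta_n$, by \eqref{eq:mob}. Part (a) now follows from \eqref{eq:DWdisc} and Theorem~\ref{thm:hit}.

For part (b), suppose first that \eqref{eq:crit} holds. Put $c_n=1-|a_n|^2$ for $n\in Q$ and $c_n=0$ otherwise. Then $\sum c_n<\infty$ and
\[
\sigma_m:=\sum_{n\ge m}c_nK(m,n)=\sum_{n\in Q,\,n\ge m}D(m,n).
\]
We apply Lemma~\ref{lem:potential} with $c_1,\dots,c_{N-1}$ replaced by $0$, which does not affect $\sigma_m$ for $m\ge N$, and let $N\to\infty$. This shows that, for each $L$ and $t$, almost surely only finitely many $m$ satisfy both $\xi_m\in I_L(-a_m)$ and $\sigma_m>t$. So, almost surely, $\sigma_m\to0$ along every subsequence of $(x_m)$ that approaches $\xi$. By \eqref{eq:crit}, $\theta_m\to0$ along such subsequences too. Lemma~\ref{lem:theta} now gives $\rho=0$ almost surely on $\Hit(S)$. Hence $\PP(\Lambda\cap\Hit(S))=0$, that is, $\lambda(\DW)=1$.

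Conversely, suppose that $\lambda(\DW)=1$. By part (a), there are $N_1<N_2<\cdots$ with $\Capa S_{N_k}\le2^{-k}$. We choose $Q_k\subset[N_k,N_{k+1})$ by a greedy procedure, in the manner of C\'ordoba and Fefferman \cite{CF}. Run through the integers $m$ of this interval in decreasing order, and place $m$ in $Q_k$ exactly when
\[
\theta_m\ge1/k\quad\text{and}\quad\sum_{n\in Q_k,\,n>m}D(m,n)<1.
\]
Note that $1\le D(m,m)\le2$. So every $m$ in the interval satisfies either $\theta_m<1/k$ or $\sum_{n\in Q_k,\,n\ge m}D(m,n)\ge1$. Therefore $Q=\bigcup_kQ_k$ satisfies the second condition in \eqref{eq:crit} with $C=1$.

Finally, put $c_n=1-|a_n|^2$ and $s_k=\sum_{n\in Q_k}c_n$. By the selection rule,
\[
\sum_{m,n\in Q_k}c_mc_nK(m,n)=\sum_{m\in Q_k}c_m\Bigl(D(m,m)+2\sum_{n\in Q_k,\,n>m}D(m,n)\Bigr)\le4s_k,
\]
whereas $\bigl(\sum_{n\in Q_k}c_n\sqrt{\theta_n}\bigr)^2\ge s_k^2/k$. Hence $s_k\le4k\Capa S_{N_k}\le4k2^{-k}$, which gives the first condition in \eqref{eq:crit}. \qed

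\subsection{Proof of Theorem C}

Choose $\eta_n\in\partial U_n$ with $|\eta_n-z_n|=d_n$. Since $\Phi_n(0)=z_n$, Lemma~\ref{lem:koebe} applied to $\Phi_n-\eta_n$ shows that $\Phi_n\in H^{1/4}$ and that
\[
|\Phi_n(w)-z_n|\le\frac{4d_n}{(1-|w|)^2},\quad\text{for }w\in\D.
\]
It follows that $S(r)=\{(n,w):|\Phi_n(w)-z_n|>r\}$ is a target for each $r>0$, and that $\xi_0\in\DW$ almost surely off $\Lambda$. By \eqref{eq:Lambda}, almost surely
\[
\{\xi_0\notin\DW\}=\Lambda\cap Z,\quad\text{where }Z=\{\Phi_n(\xi_n)-z_n\not\to0\}.
\]
The events $\Hit(S(r))$ increase as $r$ decreases. So, by Theorem~\ref{thm:hit}, it is enough to prove that
\[
Z=\bigcup_{r>0}\Hit(S(r))\quad\text{almost surely}.
\]

If $|\Phi_n(\xi_n)-z_n|>r$, then for $t<1$ close to $1$ we have $(n,t\xi_n)\in S(r)$ and $\xi_n\in I_2(t\xi_n)$. Hence $Z$ is contained in the union, apart from a null set.

For the other inclusion, fix $r>0$, choose $\delta>0$ with $C_0(2\delta/r)^{1/4}\le1/2$, and put
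\[
E_n=\{\zeta\in\T:|\Phi_n(\zeta)-\eta_n|>\delta\}.
\]
Suppose that $(n,w)\in S(r)$ and $d_n<r/2$, so that $|\Phi_n(w)-\eta_n|>r/2$. The function $1/(\Phi_n-\eta_n)$ maps $\D$ into a M\"obius image of $U_n$ that omits $0$ and $\infty$. By Lemma~\ref{lem:koebe} and Markov's inequality,
\[
\omega(w,\T\setminus E_n)\le C_0\,\delta^{1/4}|\Phi_n(w)-\eta_n|^{-1/4}\le\tfrac12.
\]
Lemma~\ref{lem:cassels} shows that, almost surely on $\Hit(S(r))$, we have $|\Phi_n(\xi_n)-\eta_n|>\delta$ infinitely often. Since $\eta_n-z_n\to0$, the event $Z$ then occurs. \qed

\begin{rem*}
Let $h$ be twice the indicator function of $\bigcup_{n\ge N}\{\xi_n\in E_n\}$. Lemma~\ref{lem:dual} gives
\[
\Capa S(r)_N\le4\sum_{n\ge N}\lambda(E_n),\quad\text{for large }N.
\]
The harmonic measure estimates in \cite[Section~4]{BEFRS1} give $\lambda(E_n)=O(d_n^\alpha)$, where $\alpha=1/2$ for arbitrary domains, $\alpha=1$ for discs, and intermediate values hold under the geometric condition considered there. Thus Theorem~C contains \cite[Theorem~4.1]{BEFRS1}, and in particular Theorem~\ref{thm:known}(a) and~(b).
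\end{rem*}

\section{Examples and proof of Theorem D}\label{sec:ex}

\subsection{Two applications of Theorem B}

First we check that, for iteration, Theorem~B detects the series in Theorem~\ref{thm:ADM}.

\begin{ex}
Let $F_n=f^n$, where $f$ is inner with Denjoy--Wolff point $p\in\T$. Then \eqref{eq:crit} can be satisfied if and only if $\sum(1-|a_n|)<\infty$.
\end{ex}

\begin{proof}
If the series converges, take $Q=\N$. Suppose that it diverges, and put $e_n=1-|a_n|^2$ for $n\ge0$. Wolff's lemma gives $|a_n-p|^2\le e_n$. Since $a_{m,n}=a_{n-m}$, we obtain $D(m,n)\le3e_{n-m}+2e_n$, and so
\[
\sum_{m,n=N}^Me_me_nK(m,n)\le2\sum_{N\le m\le n\le M}e_mD(m,n)\le10\Bigl(\sum_{n=0}^Me_n\Bigr)^2.
\]
Taking $c_n=e_n$ for $N\le n\le M$ in Theorem~B(a) and letting $M\to\infty$, we find that $\lambda(\DW)\le9/10$. By Theorem~B(b), \eqref{eq:crit} cannot hold.
\end{proof}

The next sequence is \cite[Example~8.2]{BEFRS1}, for which $\sum(1-|a_n|)=\infty$. Question~10.3 of that paper asks whether its Denjoy--Wolff set has full measure.

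\begin{ex}\label{ex:squares}
Let $f_n$ be the Blaschke product that is conjugate, under $z\mapsto(1+z)/(1-z)$, to the self-map
\[
b_n(s)=\frac12\Bigl(t_ns+\frac1{t_ns}\Bigr),\qquad t_n=\frac{n+1+\sqrt{n^2+2n}}n,
\]
of the right half-plane. Then \eqref{eq:crit} holds with $Q=\{1,4,9,\dots\}$, so $\lambda(\DW)=1$.
\end{ex}

\begin{proof}
Since $b_n(n)=n+1$, we have $1-a_n=2/(n+2)$, which is summable over $Q$. Also $2\le t_n\le2(n+1)/n$, so
\[
1\le b_n(s)^2\le\Bigl(\frac{n+1}n\Bigr)^2s^2+1,\quad\text{for }s\ge1.
\]
Fix $m$, and put $s_m=1$ and $s_n=b_n(s_{n-1})$ for $n>m$. By induction,
\[
\frac{s_n^2}{(n+1)^2}\le\sum_{k=m}^n\frac1{(k+1)^2}\le\frac1m.
\]
Hence $D(m,n)\ge1-a_{m,n}=2/(s_n+1)\ge\sqrt m/(n+1)$, and
\[
\sum_{n\in Q,\,n\ge m}D(m,n)\ge\sqrt m\sum_{j\ge\sqrt m}\frac1{j^2+1}\to1\quad\text{as }m\to\infty.\qedhere
\]
\end{proof}

In \cite{BEFRS1} finitely many of the initial maps are discarded. This does not affect the conclusion, because the preimage of a set of positive measure under an inner function has positive measure.

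\subsection{Proof of Theorem D}

We construct the sequence in finite blocks. Fix $k\in\N$, put $\epsilon=2^{-k}$, and choose an integer $q\ge2$ so large that
\[
\frac\epsilon2\sum_{j=1}^q\frac1{j+2}\ge1.
\]
Put $\tau=\pi/(4q)$ and $\Gamma_j=\{e^{is}:j\tau<s<(j+\epsilon)\tau\}$. The set $B_k=\bigcup_{j=0}^{8q-1}\Gamma_j$ has measure $2^{-k}$ and is invariant under rotation by $\tau$. Define
\[
R(z)=\prod_{j=1}^qR_j(z),\qquad R_j(z)=e^{-i\epsilon\tau/2}\,\frac{e^{i(j+\epsilon)\tau}-z}{e^{ij\tau}-z}.
\]
We have $R_j(0)=e^{i\epsilon\tau/2}$ and
\[
R_j(e^{it})=\frac{\sin\frac12((j+\epsilon)\tau-t)}{\sin\frac12(j\tau-t)},
\]
which is negative exactly on $\Gamma_j$. So $R_j$ maps $\D$ onto the upper half-plane, with $\arg R_j=\pi\omega(\cdot,\Gamma_j)$. As the arcs are disjoint, the rational function $R$ maps $\D$ into the upper half-plane and $\T$ into $\mathbb R\cup\{\infty\}$. Moreover, $R(\T\setminus B_k)\subset[0,\infty]$ and $R(0)=e^{i\pi\epsilon/8}$.

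Now let $-\tau\le t\le0$. Since $(q+2)\tau\le\pi/2$, and $\cot(x/2)\ge1/x$ for $0<x\le\pi/2$, we have
\begin{equation}\label{eq:Rbig}
\log R(e^{it})=\sum_{j=1}^q\int_{j\tau}^{(j+\epsilon)\tau}\frac12\cot\frac{s-t}2\,ds\ge\sum_{j=1}^q\frac{\epsilon}{2(j+2)}\ge1.
\end{equation}

The map $\beta(w)=i(w-i)/(w+i)$ takes the upper half-plane onto $\D$, fixes $1$, and takes $[0,\infty]$ onto the closed right half of $\T$. Let the $k$th block consist of the finite Blaschke products
\[
z\mapsto\beta(R(e^{-il\tau}z)),\qquad0\le l<8q,
\]
and let $(F_n)$ list the blocks in order. Then $F_n(0)\to1$. By \eqref{eq:Rbig}, for each $\zeta\in\T$ every block contains a map that sends $\zeta$ into $\beta([e,\infty])$, a closed arc that omits $1$. So the Denjoy--Wolff set is empty. On the other hand, almost every $\zeta$ lies in only finitely many of the sets $B_k$, by the first Borel--Cantelli lemma, and for such $\zeta$ we have $\Re F_n(\zeta)\ge0$ for all large $n$. \qed

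\end{document}
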